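\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,stmaryrd,microtype}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Bend}{Bend}
\newcommand\B{{\mathbb B}}
\newcommand\F{{\mathbb F}}
\newcommand\K{{\mathbb K}}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fm{{\mathfrak m}}
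\newcommand\fn{{\mathfrak n}}
\newcommand\ord{\textup{ord}}
\newcommand\alg{\textup{alg}}
\newcommand\conic{\textup{conic}}
\newcommand\pos{\textup{pos}}
\newcommand\mon{\textup{mon}}
\newcommand\bT{{\overline\Theta}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\title{A sharp existence criterion for tropicalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lorscheid defines the tropicalization of an ordered blue scheme along a valuation $v:k\to T$ as the moduli space of extensions of $v$. He treats totally positive and idempotent bases $T$ by two different methods, and asks for a single proof that covers a larger class of bases. We give such a proof and determine the largest possible class. The answer depends on the category of test objects, and we find it for three categories: all ordered blueprints, the strictly conic ones and the algebraic ones.

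In the first and the last case, the criterion is necessary for each fixed valuation. Over a field, it is even necessary for each fixed geometrically integral variety that is not binomial. In particular, the bend relations have no archimedean analogue. We also show that Lorscheid's theorem for idempotent bases requires a restriction on the test objects.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Outlook}
This paper decides when a scheme theoretic tropicalization in the sense of \cite{L} exists. We obtain
\begin{itemize}
\item a single relation that specializes both to the base change along a valuation and to the bend relation, together with the exact range of bases for which tropicalizations exist (Theorem \ref{thmA});
\item necessary and sufficient conditions for an arbitrary fixed valuation (Theorems \ref{thmB} and \ref{thmC});
\item the answer for every pair of a valued field and a geometrically integral variety (Theorem \ref{thmD}).
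\end{itemize}

\subsection*{History}
J.\ and N.\ Giansiracusa introduced the bend relations in \cite{GG1}. Macpherson (\cite{M}) showed that the valuations of a ring in idempotent semirings form a representable functor, and \cite{GG2} identified the representing object with a bend. Variants for noncommutative rings and for semirings, still with idempotent targets, appear in \cite{Be} and \cite{GKMX}.

Lorscheid (\cite{L}) posed the moduli problem for a valuation $v:k\to T$ between arbitrary ordered blueprints. His Theorem A solves it by a base change if $T$ is totally positive, and his Theorem B proposes the bend as a solution if $T$ is idempotent. The last remark of \cite[section 7.4]{L} asks for a unified proof that reaches further bases. Later work on the tropical hyperfield and on bands (\cite{L2}, \cite{BJL}, \cite{KMS}) takes the base change point of view. To our knowledge, the question has remained open.

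\subsection*{The moduli problem}
An ordered blueprint $B$ consists of an ordered semiring $B^+$ and a multiplicative monoid $B^\bullet$ of generators. For $x,y\in B^+$, we write
\[
 x\preceq y \qquad\text{if}\qquad x+c\leq y \quad\text{for some }c\in B^+,
\]
and we call $c$ a \emph{witness}. We write $x\approx y$ if $x\preceq y\preceq x$. The blueprint is \emph{algebraic} if $\leq$ is equality, \emph{totally positive} if $0\leq1$, and \emph{strictly conic} if $\approx$ is equality. A \emph{valuation} $w:B\to S$ is a multiplicative map $B^\bullet\to S^\bullet$ that preserves $0$ and $1$ and satisfies
\[\textstyle
 w(a)\preceq\sum w(b_j) \qquad\text{whenever}\qquad a\leq\sum b_j \qquad (a,b_j\in B^\bullet).
\]
Given a valuation $v:k\to T$, a $k$-algebra $B$ and a $T$-algebra $S$, let $\Val_v(B,S)$ be the set of valuations $B\to S$ that extend $v$. This globalizes to a functor $\Val_v(X,-)$ for every ordered blue $k$-scheme $X$.

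A \emph{tropicalization} of $X$ represents this functor in the category of all ordered blue $T$-schemes. If $T$ is strictly conic or algebraic, then we can ask for a representing object among the $T$-schemes of the same type. We call it a \emph{conic} or an \emph{algebraic tropicalization}, respectively.

\subsection*{Strictly conic test objects}
Totally positive blueprints and idempotent semirings are strictly conic, so this is the natural setting for a unification.

\begin{thmA}\label{thmA}
Let $T$ be strictly conic. Conic tropicalizations exist for all valuations $v:k\to T$ and all ordered blue $k$-schemes if and only if
\begin{equation}\tag{Con}\label{Con}
 \text{there is a $z\in T^+$ with $z\leq 1$ and $1+z=1$.}
\end{equation}
In this case, they are defined by the relations $a+z\sum b_j\leq\sum b_j$, where $a\leq\sum b_j$ runs through the relations of the given scheme.
\end{thmA}

The choice $z=0$ is possible precisely for totally positive $T$, and it yields Lorscheid's base change. The choice $z=1$ is possible precisely for idempotent $T$, and it yields the bend relations.

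\subsection*{Arbitrary test objects}
Let $H_k$ be the plane $x_0=x_1+x_2$ in affine $3$-space over $k$; cf.\ section \ref{ss:data}. The following theorem concerns the original definition of \cite{L} and makes no assumption on $k$, $T$ or $v$.

\begin{thmA}\label{thmB}
For a valuation $v:k\to T$, the following are equivalent.
\begin{enumerate}
\item Every ordered blue $k$-scheme has a tropicalization along $v$.
\item The plane $H_k$ has a tropicalization along $v$.
\item The base $T$ satisfies the condition
\begin{equation}\tag{Ord}\label{Ord}
 \text{there is an $e\in T^+$ with $0\leq e$ and $e\approx1$.}
\end{equation}
\end{enumerate}
In this case, tropicalizations are defined by the relations $ea\leq e\sum b_j$.
\end{thmA}

The Boolean semifield $\B$ and the tropical semifield $\T$, with their trivial orders, violate \eqref{Ord}. Thus \cite[Thm.\ B]{L} is not correct as stated. It becomes correct for strictly conic test objects; cf.\ Remark \ref{rem:correction}.

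\subsection*{Algebraic test objects}
This is the setting of blue schemes and of semirings.

\begin{thmA}\label{thmC}
For a valuation $v:k\to T$ with algebraic $T$, the following are equivalent.
\begin{enumerate}
\item Every ordered blue $k$-scheme has an algebraic tropicalization along $v$.
\item The plane $H_k$ has an algebraic tropicalization along $v$.
\item The base $T$ satisfies the condition
\begin{equation}\tag{Alg}\label{Alg}
 \text{there is a $d\in T^+$ with $1+1+d=1$.}
\end{equation}
\end{enumerate}
In this case, they are defined by the relations $(1+d)a+\sum b_j=\sum b_j$.
\end{thmA}

Condition \eqref{Alg} says that $T^+$ is additively regular, or an inverse semiring in the sense of \cite{FGJM}. Besides rings and idempotent semirings, this includes Parker's exploded semiring (\cite{P}), with a zero adjoined.

\subsection*{A single variety}
One might hope that some interesting varieties can still be tropicalized over the remaining bases. Our strongest result excludes this.

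Let $k$ be a field. We call a blue $k$-algebra $B$ \emph{binomial} if pairwise non-proportional nonzero elements of $B^\bullet$ are always linearly independent in $B^+$. We call it \emph{geometrically integral} if the $k$-algebra $B^+$ is so. A blue $k$-scheme has one of these properties if all of its nonempty affine opens have it.

\begin{thmA}\label{thmD}
Let $k$ be a field, $v:k\to T$ any valuation and $X$ a geometrically integral blue $k$-scheme.
\begin{enumerate}
\item $X$ has a tropicalization along $v$ if and only if $X$ is binomial or $T$ satisfies \eqref{Ord}.
\item If $T$ is algebraic, then $X$ has an algebraic tropicalization along $v$ if and only if $X$ is binomial or $T$ satisfies \eqref{Alg}.
\end{enumerate}
For affine $X$, the same criteria decide representability in the category of ordered semirings over $T$ and of semirings over $T$, respectively.
\end{thmA}

For example, let $R\neq\mathbb C$ be the coordinate ring of a complex affine variety, with $R^\bullet=R$. The extensions of the complex absolute value to $R$, with values in semirings over $\R_{\geq0}$, do not form a representable functor. Thus the theorem of Macpherson and the Giansiracusas has no archimedean counterpart for any affine variety of positive dimension.

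\subsection*{Technical restrictions}
The hypothesis on $X$ cannot simply be omitted from Theorem \ref{thmD}: Example \ref{ex:nil} is a counterexample, which is not reduced and not of finite type. It can be omitted for many bases, including $\T$ and $\R_{\geq0}$; cf.\ Proposition \ref{prop:any}. We do not know whether it can be omitted for all schemes of finite type. In Theorem \ref{thmA}, we prove necessity using $k=\F_1$, and we do not claim it for each fixed valuation.

\subsection*{Content overview}
The first part fixes conventions (section \ref{s:conv}) and constructs the tropicalizations (section \ref{s:exist}). The second part, where most of the work lies, proves necessity. Section \ref{s:wit} shows that representability produces canonical witnesses and completes Theorem \ref{thmA}. Sections \ref{s:generic} and \ref{s:obstruction} analyze such a witness for a generic valuation and complete Theorems \ref{thmB}--\ref{thmD}. Section \ref{s:nonint} discusses schemes that are not integral.

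\part{Existence}

\section{Conventions}\label{s:conv}

Semirings are commutative with $0$ and $1$. An \emph{ordered semiring} carries a partial order such that $x\leq y$ implies $x+t\leq y+t$ and $xt\leq yt$ for all $t$. We do not require $0\leq1$. An \emph{ordered blueprint} $B$ is an ordered semiring $B^+$ with a multiplicatively closed generating set $B^\bullet$ that contains $0$ and $1$. Morphisms preserve all of this structure. An ordered semiring is viewed as an ordered blueprint with $B^\bullet=B^+$, and a semiring carries the trivial order unless we say otherwise. We write $B\sslash\langle\dots\rangle$ for the quotient of $B$ that imposes the listed relations, and $\F_1=(\{0,1\}\subset\N)$.

The relation $\preceq$ is the smallest additive and multiplicative preorder that contains $\leq$ and satisfies $0\preceq1$. It is therefore the pullback of the order of the blueprint $B^\pos$ of \cite[section 2.8]{L}. Hence our definition of a valuation agrees with that of \cite[section 3]{L}.

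We use the following facts on ordered blue schemes from \cite[sections 4 and 7.1]{L}. The space $\Spec B$ consists of the prime ideals of the monoid $B^\bullet$. If it is nonempty, then it has a unique closed point, and a morphism from $\Spec B$ factors through every open neighbourhood of the image of this point. For a $T$-scheme $Y$, the set $\Val_v(X,Y)$ consists of those morphisms $Y^\bullet\to X^\bullet$ of underlying monoid schemes that are valuations extending $v$ on affine charts. Valuations localize, as one sees by clearing denominators. Thus $\Val_v(X,-)$ is a Zariski sheaf, and $\Val_v(\Spec B,\Spec S)=\Val_v(B,S)$.

The letter $\cC$ denotes one of the classes $\ord$, $\conic$ and $\alg$ of all, of strictly conic and of algebraic ordered blueprints. Membership in $\cC$ depends only on $B^+$ and is stable under products and localizations. The inclusion of $\cC$ has a left adjoint $(-)^\cC$; cf.\ \cite[sections 2.3 and 2.9]{L}. We always assume that $T$ is in $\cC$, and we write $\Theta=T^+$.

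\begin{df}
A \emph{$\cC$-tropicalization} of $X$ along $v$ is an object that represents $\Val_v(X,-)$ in the category of those $T$-schemes whose affine opens are spectra of blueprints in $\cC$.
\end{df}

\section{The construction of tropicalizations}\label{s:exist}

The definition of a valuation involves an existential quantifier. Each of our three conditions allows us to eliminate it. The third part of the following lemma is a standard computation in inverse semirings.

\begin{lemma}\label{lem:elim}
Let $S$ be a $T$-algebra in $\cC$ and $x,y\in S^+$.
\begin{enumerate}
\item If $\cC=\conic$ and $z$ is as in \eqref{Con}, then $x\preceq y$ if and only if $x+zy\leq y$.
\item If $\cC=\ord$ and $e$ is as in \eqref{Ord}, then $x\preceq y$ if and only if $ex\leq ey$.
\item If $\cC=\alg$ and $d$ is as in \eqref{Alg}, then $x\preceq y$ if and only if $(1+d)x+y=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
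Each of the three relations implies $x\preceq y$; in (2), we use $x\approx ex$ and $ey\approx y$. Assume conversely that $x+c\leq y$.

In (1), we have $c\preceq y$ and thus $y\preceq y+zc\preceq y+zy=y$. Since $S$ is strictly conic, $y+zc=y$. Using $z^2\leq1$, we obtain
\[
 x+zy\ =\ x+z^2c+zy\ \leq\ x+c+zy\ \leq\ y+zy\ =\ y.
\]
In (2), we have $ex\leq ex+ec\leq ey$. In (3), we have $y=x+c$ and thus $(1+d)x+y=(1+1+d)x+c=y$.
\end{proof}

Let $E(x,y)$ denote the relation that Lemma \ref{lem:elim} associates with $\cC$.

\begin{thm}\label{thm:exist}
Assume that $T$ satisfies the condition that belongs to $\cC$. Then every ordered blue $k$-scheme $X$ has a $\cC$-tropicalization along every valuation $v:k\to T$. For $X=\Spec B$, it is the spectrum of
\[\textstyle
 R\ =\ \Big((B^\bullet\otimes_{k^\bullet}T)\sslash\big\langle\, E(a\otimes1,\sum b_j\otimes1)\ \big|\ a\leq\sum b_j\text{ in }B\,\big\rangle\Big)^\cC,
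\]
and $R^+$ represents $\Val_v(B,-)$ on the ordered semirings over $T$ that lie in $\cC$.
\end{thm}

\begin{proof}
Let $S$ be a $T$-algebra in $\cC$. The $T$-linear morphisms $B^\bullet\otimes_{k^\bullet}T\to S$ correspond to the monoid morphisms $B^\bullet\to S^\bullet$ that extend $v$. By Lemma \ref{lem:elim}, such a morphism is a valuation if and only if it factors through $R$. If $S$ is an ordered semiring, then morphisms $R\to S$ correspond to morphisms $R^+\to S$.

In general, the affine opens of $X$ define a covering of the Zariski sheaf $\Val_v(X,-)$ by open subfunctors. Each of them is representable, so the representing schemes glue to a $\cC$-tropicalization of $X$.
\end{proof}

\begin{rem}\label{rem:correction}
For totally positive $T$, the choices $z=0$ and $e=1$ give $R=B^\mon\otimes_{k^\mon}T$, which is \cite[Thm.\ A]{L}. In a strictly conic blueprint, $x+y\leq y$ is equivalent to $x+y=y$. Thus $z=1$ gives $R=\Bend_v(B)^\conic$ for idempotent $T$. Similarly, $d=0$ gives $R=\Bend_v(B)$ if $T$ is idempotent and algebraic.

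The bend does not represent $\Val_v(B,-)$ on all $T$-algebras. Let $k=\F_1$, $T=\B$ and $B=\F_1[x,y]\sslash\langle x\leq y\rangle$, and let $S$ be $\B$ with the order $1\leq0$. Then $x\mapsto1$, $y\mapsto0$ is a valuation, but it violates the bend relation $x+y=y$. The proof of \cite[Thm.\ B]{L} relies on every idempotent ordered blueprint being strictly conic, which \cite[section 2.9]{L} establishes only in the algebraic case. Points with values in idempotent semirings are not affected by this.
\end{rem}

\begin{ex}
The exploded semiring consists of $0$ and the terms $r\tau^\gamma$ with $r\in\mathbb C$ and $\gamma\in\R$. Terms with equal exponents are added by adding coefficients; otherwise the smaller exponent prevails. It satisfies \eqref{Alg} with $d=(-1)\tau^0$, though it is neither idempotent nor a ring.

The terms with $r\in\R_{>0}$ form a subsemiring together with $0$. Order its nonzero elements by their size as $\tau\to0^+$, and let $0$ be incomparable to them. This base is strictly conic and satisfies \eqref{Con} with $z=\tau$. It is neither idempotent nor totally positive.

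Finally, order $\B\times\B$ by $0\leq1$ in the first and by $1\leq0$ in the second factor. The subsemiring $\{(0,0),(1,0),(1,1)\}$ is not totally positive, but it satisfies \eqref{Ord} with $e=(1,0)$.
\end{ex}

\begin{ex}\label{ex:bad}
An algebraic $T$ satisfies \eqref{Ord} if and only if $T^+$ is a ring. The Krasner hyperfield $\K=\F_1\sslash\langle0\leq1+1,\,1\leq1+1\rangle$ has $\K^+=\N$, with the usual order except that $0\not\leq1$. It violates \eqref{Ord}, and so does every base with a morphism to $\K$, such as the tropical hyperfield of \cite{L2}.
\end{ex}

\part{Obstructions}

\section{Canonical witnesses}\label{s:wit}

Let $B$ be an ordered blue $k$-algebra. We consider two forms of representability.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $\Spec B$ is an open subscheme of a $k$-scheme that has a $\cC$-tropicalization along $v$.
\item\label{R2} $\Val_v(B,-)$ is representable in the category of ordered semirings over $T$ that lie in $\cC$.
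\end{enumerate}
A \emph{test algebra} is a $T$-algebra in $\cC$. In case \ref{R2}, we require it to be an ordered semiring.

\begin{lemma}\label{lem:rigid}
Assume \ref{R1} or \ref{R2}. Let $S$ be a test algebra, $w\in\Val_v(B,S)$ and $a\leq\sum b_j$ a relation in $B$. Then $w(a)\preceq\sum w(b_j)$ has a witness $p=\sum s_i$, with $s_i\in S^\bullet$, such that $f(s_i)=f'(s_i)$ for all $i$ and all morphisms $f,f':S\to S'$ of test algebras with $fw=f'w$.
\end{lemma}

\begin{proof}
We may assume $S\neq\{0\}$. In case \ref{R2}, let $R$ be the representing object and $h:R\to S$ the morphism that classifies $w$. In case \ref{R1}, the classifying morphism from $\Spec S$ to the tropicalization factors through an affine open $\Spec R$ that lies over $\Spec B$, which again yields $h:R\to S$.

In both cases, the universal valuation gives $u\in\Val_v(B,R)$ with $w=hu$. Choose a witness $\sum r_i$ of $u(a)\preceq\sum u(b_j)$ with $r_i\in R^\bullet$, and put $s_i=h(r_i)$. If $fw=f'w$, then $fh$ and $f'h$ classify the same valuation and are therefore equal.
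\end{proof}

\begin{lemma}\label{lem:poly}
In case \ref{R1}, the relation $w(a)\preceq\sum w(b_j)$ has a witness that is a $\Theta$-linear combination of values of $w$.
\end{lemma}

\begin{proof}
Let $\tilde S$ be the test algebra with $\tilde S^+=S^+\times S^+$ whose monoid consists of the elements $(s,0)$ and $(0,s)$ with $s\in S^\bullet$ and the elements $(tw(b),tw(b))$ with $t\in T^\bullet$ and $b\in B^\bullet$. Apply Lemma \ref{lem:rigid} to the valuation $(w,w)$ and the two projections $\tilde S\to S$. Every element of $\tilde S^\bullet$ on which the projections agree is of the form $(tw(b),tw(b))$. Projecting the witness to $S$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Sufficiency is Theorem \ref{thm:exist}. For necessity, let $k=\F_1$ and $B=\F_1[x,y]\sslash\langle x\leq y\rangle$. The monoid $B^\bullet$ is free on $x$ and $y$, and a valuation $B\to S$ is a pair of elements $w(x)\preceq w(y)$ of $S^\bullet$.

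The polynomial semiring $S=\Theta[X,C]$ with the coefficientwise order is strictly conic. Put $w(x)=X$ and $w(y)=X+C$. By Lemma \ref{lem:poly}, there is a polynomial $q$ over $\Theta$ with
\[
 X+q(X,X+C)\ \leq\ X+C.
\]
Let $sx+zy$ be the linear part of $q(x,y)$. The coefficients of $X$ and $C$ yield $1+s+z\leq1$ and $z\leq1$. Thus $1+z\approx1$, and hence $1+z=1$ since $T$ is strictly conic.
\end{proof}

\section{The generic valuation}\label{s:generic}

For a general valuation, the relations of $k$ produce many further relations in $B$, and the previous argument breaks down. This section and the next one prove the following result.

\begin{thm}\label{thm:nec}
Let $\cC$ be $\ord$ or $\alg$, and let $v:k\to T$ be a valuation. Assume that we are in one of the following situations.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $k$ is arbitrary and $\Spec B=H_k$.
\item $k$ is a field, $B^+$ is a domain in whose fraction field $k$ is algebraically closed, and $B$ is not binomial.
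\end{enumerate}
If \ref{R1} or \ref{R2} holds, then $T$ satisfies \eqref{Ord} or \eqref{Alg}, according to $\cC$.
\end{thm}

We fix these hypotheses until the end of the proof. We may assume that $0\neq1$ in $T$, and thus in $k$.

\subsection{Linear data}\label{ss:data}
In both situations, we will construct the following data.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} A $\Theta$-algebra $F$ that is a free module on a set $\Omega$, and a multiplicative map $B^\bullet\to F$, $b\mapsto[b]$, that extends $v$. Each $[b]$ and each product of two basis elements is a multiple of a basis element.
\item\label{D2} A set $\cR$ of relations $\rho=(a_\rho\leq\sum_j b_{\rho,j})$ of $B$. We put $\alpha_\rho=[a_\rho]$ and $\beta_\rho=\sum_j[b_{\rho,j}]$. If $f$ is a $\Theta$-algebra homomorphism from $F$ to an ordered semiring over $T$ with $f(\alpha_\rho)\preceq f(\beta_\rho)$ for all $\rho\in\cR$, then $b\mapsto f([b])$ is a valuation.
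\item\label{D3} A distinguished relation $a\leq b_1+\dots+b_n$ in $\cR$ with $n\geq2$ such that $[a],[b_1],\dotsc,[b_n]$ are distinct elements of $\Omega$. We put $\alpha=[a]$ and $\beta=\sum[b_j]$.
\item\label{D4} Two gauges $\phi_1$ and $\phi_2$ with $\phi_i(\alpha)=\phi_i([b_i])=1$ and $\phi_i([b_j])=0$ for $j\neq i$, such that $\phi_1(h)$ is zero or a unit for every $h\in\Omega$.
\end{enumerate}
Here a \emph{gauge} is a $\Theta$-linear map $\phi:F\to\Theta$ with $\phi(g\alpha_\rho)\preceq\phi(g\beta_\rho)$ for all $g\in\Omega$ and $\rho\in\cR$.

\subsubsection*{Situation \textup{(I)}}
By definition, $H_k=\Spec B$, where $B^+=k^+[x_1,x_2]$ is ordered coefficientwise and $B^\bullet$ consists of the elements $\kappa x_0^{i_0}x_1^{i_1}x_2^{i_2}$ with $\kappa\in k^\bullet$ and $x_0=x_1+x_2$. If such an element is nonzero, then its two extreme terms determine $\kappa$ and the exponents. Let $F=\Theta[X_0,X_1,X_2]$ with its monomial basis $\Omega$, and put $[\kappa x_0^{i_0}x_1^{i_1}x_2^{i_2}]=v(\kappa)X_0^{i_0}X_1^{i_1}X_2^{i_2}$.

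Let $\cR$ consist of the relations whose terms are nonzero and of a common positive degree. Every homogeneous component of a relation is a relation, and the relations of degree $0$ are respected because $v$ is a valuation. This gives \ref{D2}. The distinguished relation is $x_0\leq x_1+x_2$.

Let $\phi_1$, $\phi_2$ and $\phi_3$ vanish on all monomials of degree different from $1$, and let them map $(X_0,X_1,X_2)$ to $(1,1,0)$, $(1,0,1)$ and $(1,1,1)$, respectively. Taking the coefficient of $x_i$ in a relation of degree $1$ and applying $v$ shows that $\phi_i$ is a gauge for $i=1,2$. Also $\phi_3$ is a gauge: we have $\phi_3(g\alpha_\rho)=\phi_i(g\alpha_\rho)$ for some $i\in\{1,2\}$, and $\phi_i(g\beta_\rho)\preceq\phi_3(g\beta_\rho)$.

\subsubsection*{Situation \textup{(II)}}
Since $B$ contains $-1$, it is algebraic. A \emph{circuit of length $n\geq2$} is an equation $a=b_1+\dots+b_n$ with $a,b_j\in B^\bullet$ and linearly independent $b_j$. Rescaling the elements of a minimal dependent set shows that $B$ has a circuit if and only if it is not binomial. As the distinguished relation, we choose a circuit of minimal length $n$.

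Let $\Omega$ be a set of representatives of $(B^\bullet-\{0\})/k^\times$ that contains $a$ and the $b_j$. Let $F$ be the free $\Theta$-module on $\Omega$. Put $[\kappa g]=v(\kappa)g$ for $\kappa\in k$ and $g\in\Omega$, and define the product of $g,h\in\Omega$ in $F$ as $[gh]$.

Consider a relation $a'=\sum b'_j$ with nonzero terms. We call it \emph{inessential} if $a'$ is the sum of those $b'_j$ that are proportional to it. In this case, $[a']\preceq\sum[b'_j]$ holds coefficientwise in $F$, since $v$ is a valuation. Let $\cR$ consist of the remaining relations with nonzero terms. Then \ref{D2} holds. For $\rho\in\cR$, let $L_\rho\subset B^+$ be the $k$-span of the $b_{\rho,j}$. The element $a_\rho$ lies in the span of those $b_{\rho,j}$ that are not proportional to it. Hence $L_\rho$ contains a circuit, and
\begin{equation}\label{eq:dim}
 \dim L_\rho\ \geq\ n.
\end{equation}

Every $k$-linear form $\ell$ on $B^+$ defines a gauge $\phi_\ell$ by $\phi_\ell([b])=v(\ell(b))$. For $i=1,2$, choose $\ell_i$ with $\ell_i(b_i)=1$ and $\ell_i(b_j)=0$ for $j\neq i$, and put $\phi_i=\phi_{\ell_i}$. This gives \ref{D4}.

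\subsection{Chains}
We now adjoin two free witnesses for each relation. Doubling the variables is the usual way of testing membership in a dominion in the sense of Isbell (\cite{I}).

Let $P=F[c_\rho,c'_\rho\mid\rho\in\cR]$ be the polynomial semiring. It is a free $\Theta$-module on the \emph{monomials}, which are the products of an element of $\Omega$ with variables. The \emph{level} of a monomial is its degree in the variables. We write $u(m)$ for the coefficient of the monomial $m$ in $u\in P$. A \emph{move} is a step
\[
 r+\lambda m(\alpha_\rho+c)\quad\rightsquigarrow\quad r+\lambda m\beta_\rho
\]
where $r\in P$, $\lambda\in\Theta$, $m$ is a monomial and $c\in\{c_\rho,c'_\rho\}$. We call $\lambda$ its \emph{weight} and $mc$ its \emph{label}. The move is \emph{basic} if $m\in\Omega$.

For $\cC=\ord$, a \emph{chain} is a finite sequence in $P$ in which every step is a move or a coefficientwise increase with respect to $\leq$. For $\cC=\alg$, it is a finite sequence in which every step is a move, taken forwards or backwards.

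We call $t\in\Theta$ \emph{null} if $t\preceq0$. The null elements form an ideal, and $t'\preceq t$ with $t$ null implies that $t'$ is null. In particular, a sum is null if and only if all summands are.

\begin{lemma}\label{lem:chain}
There are $p\in F[c_\rho\mid\rho\in\cR]$ and a chain
\[
 u_0=\alpha+p',\quad\dotsc,\quad u_K=\alpha+p,\quad\dotsc,\quad u_N=\beta,
\]
where $p'$ results from $p$ by priming all variables, with the following properties.
\begin{enumerate}
\item The segment $u_0,\dotsc,u_K$ results from a chain $q_0,\dotsc,q_K$ from $p'$ to $p$ by adding $\alpha$.
\item The moves after $u_K$ involve no primed variables.
\item In every $u_j$, the coefficients of all monomials of level at least $2$ are null. In particular, all moves that are not basic have null weight.
\end{enumerate}
\end{lemma}

\begin{proof}
The existence of a chain from $u$ to $u'$ defines an additive and multiplicative preorder on $P$, which is symmetric if $\cC=\alg$. The associated ordered semiring $W'$ is a test algebra. Let $W$ be defined in the same way, using only unprimed variables. By \ref{D2}, $b\mapsto[b]$ is a valuation $w:B\to W$. The two morphisms $W\to W'$ given by $c_\rho\mapsto c_\rho$ and $c_\rho\mapsto c'_\rho$ agree on the values of $w$. By Lemma \ref{lem:rigid}, there is a $p$ with $\alpha+p\leq\beta$ in $W$ and $p'=p$ in $W'$. This yields a chain with (1) and (2).

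In situation (I), we grade $P$ by giving each $X_i$ degree $1$ and giving $c_\rho$ and $c'_\rho$ the degree of $\rho$. The degree $1$ component of a move is a move or an equality. We may therefore replace $p$ and the whole chain by their components of degree $1$. Then no monomial of level at least $2$ occurs, which gives (3).

In situation (II), let $L$ be the span of $b_1,\dotsc,b_n$. With a monomial $m=gc_{\rho_1}\dotsm c_{\rho_d}$, where we ignore primes, we associate the subspace $L_m=gL_{\rho_1}\dotsm L_{\rho_d}$ of $B^+$; for $d=0$, this is $kg$. We say that $u\in P$ is \emph{confined} if $u(m)$ is null whenever $L_m\not\subset L$.

Each $m[b_{\rho,j}]$ is a unit multiple of a monomial whose subspace is $L_mb_{\rho,j}$. Therefore $\lambda m\beta_\rho$ is confined if and only if $\lambda$ is null or $L_mL_\rho\subset L$. Since $a_\rho\in L_\rho$, the same criterion applies to $\lambda m(\alpha_\rho+c)$. Thus one end of a move is confined if and only if the other one is. An element that lies coefficientwise below a confined element is confined. As $\beta$ is confined, so are all $u_j$.

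It remains to show that $L_m\not\subset L$ if $d\geq2$. By \eqref{eq:dim}, it suffices to show that $\dim L_{\rho_1}L_{\rho_2}>\dim L_{\rho_1}$. Choose linearly independent $x,y\in L_{\rho_2}$. If the inequality failed, then $xL_{\rho_1}=L_{\rho_1}L_{\rho_2}=yL_{\rho_1}$. So $x/y$ would stabilize a nonzero finite dimensional subspace. It would be algebraic over $k$ and hence lie in $k$, a contradiction.

Finally, the weight of a move is a summand of the coefficient of its label at one end of the move. This gives the last claim of (3).
\end{proof}

\section{The obstruction}\label{s:obstruction}

We fix a chain as in Lemma \ref{lem:chain}. From now on, a move means a move of this chain. For a basic move, $\lambda$ denotes its weight, $\rho$ its relation and $gc$ its label.

\subsection{Parts and negligible elements}
Let $\bT=\Theta/{\approx}$, which is a semiring that is partially ordered by $\preceq$. Except in the proof of Lemma \ref{lem:pos}, we compute all coefficients and all values of gauges in $\bT$. There null elements vanish, so moves that are not basic have no effect. We define
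\[
 \cO=\{t\in\bT\mid t\preceq l\text{ for some }l\in\N\},\qquad \fn=\{t\in\bT\mid 1+t=1\}.
\]
The elements of $\fn$ are called \emph{negligible}. They are closed under sums and under passing to smaller elements, and they lie below $1$. Hence $\fn$ is an ideal of the semiring $\cO$. A \emph{part} is an element $t\in\bT$ with $t+t'=1$ for some $t'$. Parts lie in $\cO$, and a product of parts is a part.

Let $\fa$ be the image in $\bT$ of the ideal $\{t\in\Theta\mid0\leq t\}$. Then \eqref{Ord} means $1\in\fa$, and for algebraic $T$, condition \eqref{Alg} means $1\in\fn$.

We cannot subtract in an ideal of a semiring. The following lemma is our substitute.

\begin{lemma}\label{lem:parts}
Let $I$ be an ideal of $\cO$ and let $t_1,\dotsc,t_r\in I$ be parts. If $1+t_1+\dots+t_r\in I$, then $1\in I$.
\end{lemma}

\begin{proof}
Let $r\geq1$ and $t_1+t'=1$. Then $I$ contains
\[\textstyle
 t'(1+t_1+\dots+t_r)+t_1^2\ =\ t'+t_1(t'+t_1)+\sum_{i\geq2}t't_i\ =\ 1+\sum_{i\geq2}t't_i.
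\]
The $t't_i$ are parts in $I$, so the claim follows by induction on $r$.
\end{proof}

\subsection{Gauges along the chain}
We extend every gauge $\phi$ to a linear form on $P$. For $\cC=\ord$, we let it vanish on all monomials of positive level. For $\cC=\alg$, we let it vanish in level at least $2$, and in level $1$ we choose values with $\phi(g\alpha_\rho)+\phi(gc)=\phi(g\beta_\rho)$. Then $\phi(u_j)\preceq\phi(u_{j+1})$ for all $j$, with equality if $\cC=\alg$.

\begin{lemma}\label{lem:tight}
Let $i\in\{1,2\}$. Then $\phi_i(u_j)=1$ for all $j$, and $\phi_i(q_j)$ is negligible for $j\leq K$. For every basic move, $\phi_i$ maps each summand of $\lambda g\beta_\rho$ to a part. If the move lies before $u_K$, then $\lambda\phi_i(g\beta_\rho)$ is negligible.
\end{lemma}

\begin{proof}
We have $1=\phi_i(\alpha)\preceq\phi_i(u_0)\preceq\phi_i(u_j)\preceq\phi_i(\beta)=1$. For $j\leq K$, this gives $1+\phi_i(q_j)=1$. The element $\lambda g\beta_\rho$ is a summand of some $u_j$, and of some $q_j$ if the move lies before $u_K$.
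\end{proof}

\emph{We assume from now on that $T$ violates \eqref{Ord} or \eqref{Alg}, according to $\cC$, and we aim for a contradiction.} In both cases, we will exhibit a maximal ideal $\fm$ of $\cO$ that contains $\fn$, and we will show that every basic move satisfies
\begin{equation}\label{eq:tight}
 1+\lambda\phi_2(g\beta_\rho)\ \preceq\ 1+\lambda\phi_2(g\alpha_\rho).
\end{equation}

\subsection{Preparation in the ordered case}
Let $\cC=\ord$. Applying Lemma \ref{lem:tight} to both ends of a basic move gives
\[
 \phi_2(r)+\lambda\phi_2(g\alpha_\rho)\ =\ 1\ =\ \phi_2(r)+\lambda\phi_2(g\beta_\rho).
\]
Both sides of \eqref{eq:tight} are therefore equal to $\phi_2(r)+\lambda\phi_2(g\alpha_\rho)+\lambda\phi_2(g\beta_\rho)$.

\begin{lemma}\label{lem:pos}
For all $g\in\Omega$ and $\rho\in\cR$, the total weight of the moves with the unprimed label $gc_\rho$ lies in $\fa$.
\end{lemma}

\begin{proof}
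Let $Z$ be the set of all $t\in\Theta$ such that $0\leq t+\nu$ for some null $\nu$. It is an ideal with image $\fa$, and it is closed upwards with respect to $\leq$. Moreover, $t+\nu\in Z$ with $\nu$ null implies $t\in Z$.

Let $\lambda_j(m)$ be the total weight of the basic moves with label $m$ before $u_j$. We claim that $u_j(m)+\lambda_j(m)\in Z$ for all $j$ and all monomials $m$ that contain an unprimed variable. For $j=N$, this implies the lemma.

For $j=0$, all these sums are zero. A coefficientwise increase preserves the claim, and a basic move leaves the sums unchanged. Consider a move
\[
 u_j=r+\lambda\tilde m(\alpha_\sigma+c)\quad\rightsquigarrow\quad u_{j+1}=r+\lambda\tilde m\beta_\sigma
\]
that is not basic. Since $\lambda$ is null, $r(m)+\lambda_j(m)\in Z$ for all $m$ in question. If $\tilde m$ contains no unprimed variable, then $u_{j+1}(m)=r(m)$, and we are done. Otherwise we apply the inductive hypothesis to $\tilde mc$, whose level is at least $2$. It gives $r(\tilde mc)+\lambda\in Z$. As $r(\tilde mc)$ is null, $\lambda\in Z$. Since $u_{j+1}(m)$ is the sum of $r(m)$ and a multiple of $\lambda$, the claim follows.
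\end{proof}

\begin{lemma}
The ideal $(\fa\cap\cO)+\fn$ of $\cO$ is proper.
\end{lemma}

\begin{proof}
Let $\eta$ be the sum of the terms $\lambda\phi_1(g\beta_\rho)$ over all basic moves with unprimed label. It lies in $\cO$ by Lemma \ref{lem:tight}. Collecting the terms by labels shows that it lies in $\fa$, by Lemma \ref{lem:pos}.

The coefficient of $\alpha$ satisfies $1\preceq u_K(\alpha)$ and $u_N(\alpha)=0$. Since $\phi_1(\alpha)=1$, a basic move satisfies
\[
 u_j(\alpha)\ \preceq\ u_{j+1}(\alpha)+\lambda\phi_1(g\alpha_\rho)\ \preceq\ u_{j+1}(\alpha)+\lambda\phi_1(g\beta_\rho).
\]
All other steps satisfy $u_j(\alpha)\preceq u_{j+1}(\alpha)$. As all labels after $u_K$ are unprimed, we conclude that $1\preceq\eta$.

Suppose that $1=t+\delta$ with $t\in\fa$ and $\delta\in\fn$. Then $1\preceq t+\delta\eta\preceq1+\delta\eta=1$. Thus $1=t+\delta\eta\in\fa$, contrary to our assumption.
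\end{proof}

We choose a maximal ideal $\fm$ of $\cO$ that contains $(\fa\cap\cO)+\fn$.

\subsection{Preparation in the algebraic case}
Let $\cC=\alg$. Let $\hat p\in F$ result from $p$ by deleting all terms of level at least $2$ and substituting $\beta_\rho$ for $c_\rho$. We claim that
\[
 \delta\ =\ \phi_1(\hat p)+\phi_2(\hat p)
\]
is negligible. The level $0$ component of $p$ is a summand of $q_K$. The coefficient of $gc_\rho$ is zero in $p'$, and only moves with this label change it in $\bT$. Hence $p(gc_\rho)$ is at most the total weight of the moves with this label before $u_K$. The claim now follows from Lemma \ref{lem:tight}.

Every gauge $\phi$ satisfies $\phi(gc)\preceq\phi(g\beta_\rho)$, and therefore
\begin{equation}\label{eq:gauge}
 \phi(\beta)\ =\ \phi(\alpha)+\phi(p)\ \preceq\ \phi(\alpha)+\phi(\hat p).
\end{equation}
In situation (I), we have $\phi_3(\hat p)\preceq\delta$. So \eqref{eq:gauge} gives $1+1\preceq1+\delta=1$, which is the desired contradiction.

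In situation (II), we apply \eqref{eq:gauge} to $\phi_\ell$ for $\ell=x\ell_1+y\ell_2$ with $x,y\in k$. Since $\phi_\ell(h)\preceq v(x)\phi_1(h)+v(y)\phi_2(h)$ for all $h\in\Omega$, we obtain
\[
 v(x)+v(y)\ \preceq\ v(x+y)+\delta\,\big(v(x)+v(y)\big).
\]
By induction on $l$, using the triangle inequality for the partial sums, this gives
\[\textstyle
 \sum_{j=1}^l v(x_j)\ \preceq\ v\big(\sum_{j=1}^l x_j\big)+(l-1)\,\delta\sum_{j=1}^l v(x_j).
\]
Given a basic move, we take $x_j=\ell_2(gb_{\rho,j})$ and multiply by $\lambda$, which yields
\[
 \lambda\phi_2(g\beta_\rho)\ \preceq\ \lambda\phi_2(g\alpha_\rho)+(l-1)\,\delta\,\lambda\phi_2(g\beta_\rho).
\]
The last term is negligible since $\lambda\phi_2(g\beta_\rho)$ is a part. This proves \eqref{eq:tight}. By assumption, $1\notin\fn$, and we choose a maximal ideal $\fm$ of $\cO$ that contains $\fn$.

\subsection{A cut of the basis}
We treat the remaining cases together. Along the chain, the $\phi_1$-mass $1$ is transported from $\alpha$ to $[b_1]$. We will separate these two elements by a cut such that all mass that crosses it in the wrong direction lies in $\fm$.

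Maximal ideals of a semiring are prime. Hence the set $U$ of parts outside $\fm$ is multiplicatively closed and contains $1$. We define
\[
 \Lambda\ =\ \big\{\,h\in\Omega\ \big|\ \phi_1(h)\text{ is a unit and }s\,\phi_2(h)/\phi_1(h)\in\fn\text{ for some }s\in U\,\big\}.
\]
Then $[b_1]\in\Lambda$, and $\alpha\notin\Lambda$ since $\fn\subset\fm$. Let $\psi$ and $\chi$ be the linear forms on $P$ that agree with $\phi_1$ on $\Lambda$ and on $\Omega-\Lambda$, respectively, and that vanish on all other monomials. Thus $\psi+\chi=\phi_1$ on $F$, and
\begin{equation}\label{eq:ends}
 \psi(\alpha)=0,\qquad\chi(\alpha)=1,\qquad\psi(\beta)=1,\qquad\chi(\beta)=0.
\end{equation}

For every label $gc$ of level $1$, fix $h_0\in\Omega$ such that $g\alpha_\rho$ is a multiple of $h_0$. We call the label, and every move with this label, \emph{inner} if $h_0\in\Lambda$ and \emph{outer} otherwise. We put
\[
 \iota=\lambda\chi(g\beta_\rho)\quad\text{for an inner move,}\qquad\qquad \omega=\lambda\psi(g\beta_\rho)\quad\text{for an outer move.}
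\]

\begin{lemma}\label{lem:inner}
For every inner move, $\iota$ is a sum of parts that lie in $\fm$.
\end{lemma}

\begin{proof}
Choose $s\in U$ such that $s\phi_2(h_0)/\phi_1(h_0)$ is negligible. Multiplying by $\lambda\phi_1(g\alpha_\rho)\preceq1$ shows that $s\lambda\phi_2(g\alpha_\rho)$ is negligible. Let $s+s'=1$. We multiply \eqref{eq:tight} by $s$ and add $s'$, which gives
\[
 1+s\lambda\phi_2(g\beta_\rho)\ \preceq\ 1+s\lambda\phi_2(g\alpha_\rho)\ =\ 1.
\]
Writing $\lambda g\beta_\rho=\sum_{h\in\Omega}t_hh$, we see that every $st_h\phi_2(h)$ is negligible.

By Lemma \ref{lem:tight}, $\mu_h=t_h\phi_1(h)$ is a part. Suppose that $\mu_h\notin\fm$. Then $\phi_1(h)$ is nonzero and thus a unit, $s\mu_h\in U$, and $s\mu_h\phi_2(h)/\phi_1(h)=st_h\phi_2(h)$ is negligible. Hence $h\in\Lambda$. Since $\iota=\sum_{h\notin\Lambda}\mu_h$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
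By Lemmas \ref{lem:parts} and \ref{lem:inner}, we reach a contradiction once we find a set of inner moves with $1+\sum\iota\in\fm$.

Let $\cC=\ord$. Since $\phi_1=\psi+\chi$ is a gauge on $F$, we have
\begin{align*}
 \psi(u_j)+\omega&=\psi(u_{j+1}), & \chi(u_j)&\preceq\chi(u_{j+1})+\omega &&\text{for an outer move,}\\
 \chi(u_j)+\iota&=\chi(u_{j+1}), & \psi(u_j)&\preceq\psi(u_{j+1})+\iota &&\text{for an inner move.}
\end{align*}
Along all other steps, $\psi$ and $\chi$ increase weakly. Applying these relations successively, which requires no cancellation, we obtain
\[\textstyle
 \psi(u_0)+\sum\omega\ \preceq\ \psi(\beta)+\sum\iota,\qquad\qquad \chi(u_0)+\sum\iota\ \preceq\ \chi(\beta)+\sum\omega.
\]
By \eqref{eq:ends}, this gives $\sum\omega\preceq1+\sum\iota\preceq\sum\omega$, so $1+\sum\iota=\sum\omega$. The moves with unprimed labels contribute an element of $\fa\cap\cO$ to $\sum\omega$, by Lemmas \ref{lem:tight} and \ref{lem:pos}. The moves with primed labels lie before $u_K$, so their contribution is negligible by Lemma \ref{lem:tight}. Thus $1+\sum\iota\in\fm$.

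Let $\cC=\alg$, where only situation (II) remains. Let $\tilde\psi$ be the linear form that agrees with $\psi$ outside level $1$ and satisfies
\[
 \tilde\psi(gc)=\psi(g\beta_\rho)\quad\text{for outer labels,}\qquad\qquad\tilde\psi(gc)=\phi_1(gc)\quad\text{for inner labels.}
\]
It has equal values at the two ends of an outer move. For an inner move,
\[
 \tilde\psi\big(r+\lambda g(\alpha_\rho+c)\big)\ =\ \tilde\psi(r)+\lambda\phi_1(g\beta_\rho)\ =\ \tilde\psi(r+\lambda g\beta_\rho)+\iota.
\]
Let $I^+$ and $I^-$ be the sums of the $\iota$ over the inner moves after $u_K$ that are taken forwards and backwards, respectively. Then $\tilde\psi(u_K)+I^-=\tilde\psi(\beta)+I^+=1+I^+$. The element $\tilde\psi(u_K)=\tilde\psi(p)\preceq\phi_1(\hat p)$ is negligible, and $I^-\in\fm$ by Lemma \ref{lem:inner}. Thus $1+I^+\in\fm$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmB}, \ref{thmC} and \ref{thmD}]
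Theorems \ref{thmB} and \ref{thmC} follow from Theorem \ref{thm:exist} and situation (I) of Theorem \ref{thm:nec}.

For Theorem \ref{thmD}, recall that $k$ is algebraically closed in the fraction field of a geometrically integral $k$-algebra. If $X$ is not binomial, then one of its affine opens is as in situation (II), so the condition on $T$ is necessary. It is sufficient by Theorem \ref{thm:exist}.

If $X$ is binomial, then all relations with nonzero terms on an affine open $\Spec B$ are inessential. Hence every monoid morphism that extends $v$ is a valuation, and $(B^\bullet\otimes_{k^\bullet}T)^\cC$ represents $\Val_v(B,-)$. We conclude as in the proof of Theorem \ref{thm:exist}.
\end{proof}

\section{Schemes that are not integral}\label{s:nonint}

\subsection{An obstruction for all schemes}
A weaker condition on the base is necessary without any integrality hypothesis.

\begin{prop}\label{prop:any}
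Let $k$ be a field, $v:k\to T$ a valuation and $X$ a blue $k$-scheme that is not binomial.
\begin{enumerate}
\item If $X$ has a tropicalization, then there is a $t\in\Theta$ with $0\leq t$ and $1\preceq t$.
\item If $T$ is algebraic and $X$ has an algebraic tropicalization, then there is a $t\in\Theta$ with $1+t\preceq t$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an affine open $\Spec B$ with a circuit, and define $F$, $\alpha$ and $\beta$ as in situation (II). Products of basis elements may now vanish.

For (1), endow the polynomial semiring $F[c]$ with the preorder in which $f$ precedes $f'$ if $f\leq f'+\lambda(1+c)$ holds coefficientwise for some $\lambda\in F[c]$. In the associated ordered semiring, $1+c\leq0$, so $b\mapsto[b]$ is a valuation. By Lemma \ref{lem:poly}, there are $p\in F$ and $\lambda\in F[c]$ with $\alpha+p\leq\beta+\lambda(1+c)$ coefficientwise. The coefficients of $\alpha$ and $\alpha c$ give $1+p(\alpha)\leq\lambda(\alpha)$ and $0\leq\lambda(\alpha)+\lambda(\alpha c)$. Thus $t=\lambda(\alpha)+\lambda(\alpha c)$ is as required.

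For (2), note that $b\mapsto[b]$ is a valuation in the ring completion of $F$. By Lemma \ref{lem:poly}, there are $p,f\in F$ with $\alpha+p+f=\beta+f$. Thus $t=f(\alpha)$ is as required.
\end{proof}

Consequently, if $T$ is algebraic and $T^+$ is not a ring, then the blue $k$-schemes with a tropicalization are precisely the binomial ones. The same holds for algebraic tropicalizations over $\R_{\geq0}$.

\subsection{A counterexample}
The Krasner hyperfield satisfies the condition of Proposition \ref{prop:any} (1), but not \eqref{Ord}. Over this base, Theorem \ref{thmD} fails without a hypothesis on $X$.

\begin{ex}\label{ex:nil}
Let $k=\F_2$ and let $v:k\to\K$ be the trivial valuation. We call a $k$-algebra $V$ \emph{admissible} if it is graded by an abelian group $\Gamma$ such that $V_0=k$ and $V_\gamma V_\gamma=0$ for all $\gamma\neq0$.

Given $b_1,b_2\in V_\gamma$ with $\gamma\neq0$, the ideal $J=(b_1,b_2)$ has square zero. Let $M$ be the free $V/J$-module on $g_1,g_2,y_1,y_2$. We define a $V$-bilinear commutative product on $V\oplus M$ by
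\[
 g_ig_j=y_iy_j=0,\qquad g_1y_2=g_2y_1=0,\qquad g_1y_1=b_1,\qquad g_2y_2=b_2.
\]
It is well-defined because $J^2=0$ and associative because $JM=0$. We grade $V\oplus M$ by $\Gamma\times\Z$, with $g_i$ in degree $(0,1)$ and $y_i$ in degree $(\gamma,-1)$. This algebra is admissible again.

Start with $k[s,t]/(s,t)^2$, graded by the total degree. Repeat the construction countably many times, so that every pair is treated eventually, and take the union. This yields an admissible algebra $V$ in which every pair $b_1,b_2$ as above has elements $g_i$ and $y_i$ with the displayed products. Let $B^+=V$, and let $B^\bullet$ be the set of homogeneous elements. It contains $s$, $t$ and $s+t$, so $B$ is not binomial.

We claim that every valuation $w$ of $B$ in a $\K$-algebra satisfies
\begin{equation}\label{eq:nil}
 w(b_1+b_2)\ \leq\ w(b_1)+w(b_2)\qquad\text{for all }b_1,b_2\in V_\gamma\text{ with }\gamma\neq0.
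\end{equation}
Denote the two sides by $A$ and $D$. Put $g=g_1+g_2$, $y=y_1+y_2$ and $G=w(g_1)+w(g_2)$. Choose witnesses with $w(y)+c\leq w(y_1)+w(y_2)$ and $w(g)+c'\leq G$. Multiplying the first relation by $G$ and by $w(g)$ gives $D+Gc\leq D$ and $A+w(g)c\leq D$, respectively. Since $0\leq2$ and $0\leq3$ in $\K$, we obtain
\[
 A\ \leq\ A+3w(g)c+2cc'\ =\ \big(A+w(g)c\big)+2\big(w(g)+c'\big)c\ \leq\ D+2Gc\ \leq\ D.
\]

Conversely, a monoid morphism $w$ that satisfies \eqref{eq:nil} is a valuation. Indeed, it suffices to consider homogeneous relations. In degree $0$, they are respected because $v$ is a valuation, and in all other degrees by induction from \eqref{eq:nil}.

Hence the quotient of $B^\bullet\otimes_{k^\bullet}\K$ by the relations \eqref{eq:nil} represents $\Val_v(B,-)$. Thus $\Spec B$ has a tropicalization along $v$, although it is not binomial and $\K$ violates \eqref{Ord}.
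\end{ex}

\end{document}
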